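\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{addendum}{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title{Constructing broken Lefschetz fibrations with few singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every smooth, closed, oriented $4$-manifold has a simplified broken Lefschetz fibration over $S^2$ whose Lefschetz singularities lie in at most five fibers. A given surface of square $0$ can be made a fiber of a broken Lefschetz fibration with three Lefschetz fibers if the round singularities form one nested family, with one if they form two families, and with none if they form three and the Euler characteristic is even. All of these numbers are optimal. The given fiber can also be kept while the critical values are confined to three circles and five points.
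\end{abstract}

\maketitle

\section{Introduction}

\begin{theorem}\label{T:Main}
Let $X$ be a closed $4$-manifold and $F\subset X$ a closed surface with $F\cdot F=0$. Let $r\ge1$ and $k\ge0$ satisfy
\[ 2r+k\ge5, \]
and if $k=0$ assume that $\chi(X)$ is even. Then $F$ is a fiber of a broken Lefschetz fibration $X\to S^2$ of type $(r,k)$: the round singularities embed as $r$ nested families of circles, and the Lefschetz singularities lie in at most $k$ fibers.
\end{theorem}

\begin{theorem}\label{T:Five}
Every closed $4$-manifold $X$ has a simplified broken Lefschetz fibration whose Lefschetz singularities lie in at most five fibers. There is one in every homotopy class of maps $X\to S^2$. Given $F$ as above, there is one whose low genus fiber is $F$ with tubes added.
\end{theorem}

A \emph{broken Lefschetz fibration} (BLF) is a smooth map whose critical set consists of Lefschetz singularities, modelled on $(w,z)\mapsto w^2+z^2$, and circles of indefinite folds, called \emph{round singularities}. Admitting the Lefschetz model with the opposite orientation as well gives a broken achiral Lefschetz fibration (BALF). A \emph{Lefschetz fiber} is a fiber containing at least one Lefschetz singularity. Our fibers will be connected, so the genus jumps by one across the image of a round singularity, which therefore has a \emph{low} and a \emph{high} side.

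A \emph{basin} is a closed disk $B\subset S^2$ over which the only singularities are round singularities, possibly none, mapped diffeomorphically onto disjoint nested circles in the interior of $B$ with their low sides inward. The region inside all the circles is the \emph{bottom} of $B$. A BLF has \emph{type $(r,k)$} if its fibers are connected, its round singularities lie over $r$ disjoint basins, and it has at most $k$ Lefschetz fibers. Fibrations with one basin are usually called directed. They are \emph{simplified} if there is at most one round singularity.

Neither theorem can be improved numerically.

\begin{theorem}\label{T:Sharp}
\leavevmode
\begin{enumerate}
\item If $\sigma(X)>0$, then $X$ has no BLF of type $(r,k)$ with $r\ge1$ and $2r+k\le4$.
\item If $X$ has a BLF of type $(r,4)$ with $m$ round singularities, then $b_2^+\le 2b_1+2m+2$. In particular, five fibers are needed in Theorem~\ref{T:Five} whenever $b_2^+>2b_1+4$.
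\end{enumerate}
\end{theorem}

If each basin is regarded as a puncture and each Lefschetz value as a cone point of order two, the dividing inequality $2r+k\ge5$ says that the base is a hyperbolic orbifold.

Gay and Kirby~\cite{GK} proved that $F$ is a fiber of a BALF, with two basins and with isolated singularities spread along the equator. Lekili~\cite{L} and Akbulut and Karakurt~\cite{AK} removed the achirality, and Lekili also obtained a single basin. Proofs of existence by singularity theory appear in~\cite{B1,GK2}. Simplified fibrations were introduced by Baykur~\cite{B2} and exist in every homotopy class; see Williams~\cite{W} and the algorithm of Baykur and Saeki~\cite{BS}. None of these results bounds the number of Lefschetz fibers independently of $X$. The number of Lefschetz \emph{points} cannot be so bounded with at most two basins, since it is then at least $\chi(X)-4$. In the other direction, Saeki~\cite{S} constructs maps with embedded singular image and at most one cusp, hence BLFs with at most one Lefschetz point, but his theorem does not bound the number of nested families. We know of no earlier result that bounds both $r$ and $k$.

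In Theorem~\ref{T:Main} the number of circles in a basin depends on $X$ and $F$, and in Theorem~\ref{T:Five} the surface $F$ is altered. Both can be avoided at once.

\begin{theorem}\label{T:Fixed}
For $X$ and $F$ as above, $F$ is the fiber over the north pole of a BLF with connected fibers whose critical values lie in two northern latitudes, one southern latitude and five points of the equator. Each round singularity maps diffeomorphically onto one of these latitudes, with its high side towards the equator.
\end{theorem}

The two northern latitudes cannot in general be replaced by one (Proposition~\ref{P:Depth}). This entails a small correction to the addendum in~\cite{GK}; see Remark~\ref{R:Correction}.

\begin{addendum}
In Theorems~\ref{T:Main}, \ref{T:Five} and~\ref{T:Fixed} the Lefschetz fibers can be taken irreducible. When $F$ is given, any disjoint embedded spheres $S_1,\dots,S_n$, each meeting $F$ once, transversely and positively, can be made sections. Blowing up and down therefore gives the same results for broken Lefschetz pencils when $F\cdot F>0$.

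In Theorem~\ref{T:Main} all round singularities can be taken untwisted, as in~\cite{GK}, unless $k=0$ and $\sigma(X)\equiv2\pmod4$. In that case one twisted round singularity is necessary and sufficient.
\end{addendum}

The moves used in the proofs are known. Wrinkling Lefschetz singularities one at a time into nested three-cusped circles is how Baykur and Saeki~\cite{BS} pass from BLFs to trisections, and reversing and merging circles is a technique of~\cite{B1,W,BS}. The additional observation is that a cusp affects only a disk in the fiber. The Lefschetz singularity that replaces it can therefore be put into a fiber which is already singular.

\subsection{Outline}
Section~\ref{S:Moves} collects the singularities, the moves and the existence theorem from which we start. Section~\ref{S:Slide} shows how to move critical values across folds and onto cusps. Section~\ref{S:Directed} reduces to one basin and looks at $\CP^2$. Section~\ref{S:General} contains the inductive step, and Section~\ref{S:Proofs} proves the existence theorems and the addendum. The lower bounds are in Section~\ref{S:Lower}, and Section~\ref{S:Questions} lists questions.

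\subsection{Notation and conventions}
The manifolds $X$ and $F$ are smooth, connected and oriented. A \emph{node} is a Lefschetz singularity (\emph{positive}) or its mirror image (\emph{negative}). A fiber is \emph{irreducible} if the complement of its singular points is connected.

To modify $f$ \emph{over} a closed set $D\ne S^2$ is to replace it by a map which agrees with $f$ outside $f^{-1}(D)$ and sends $f^{-1}(D)$ into $D$. This changes neither the homotopy class nor the fibers outside $D$. We carry along a finite, possibly empty, collection of disjoint \emph{marked sections}, and every modification is required to leave them sections.

\section{Folds, cusps and nodes}\label{S:Moves}

From now on, maps $X\to S^2$ have connected fibers, and their singularities are nodes and the following two kinds.

\begin{definition}
A \emph{fold} is modelled on $(t,x,y,z)\mapsto(t,-x^2+y^2+z^2)$. Locally the fibers are pairs of disks on the low side and annuli on the high side, and the core of the annulus is the \emph{vanishing cycle}. We call the $x$-direction the \emph{axis}. A round singularity is \emph{untwisted} if its axes form an orientable line bundle, and \emph{twisted} otherwise~\cite{ADK}.

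A \emph{cusp} is modelled on $(t,x,y,z)\mapsto(t,x^3-3tx+y^2-z^2)$. Two fold arcs end there, with axes the $y$- and $z$-directions. Locally the fibers are once-punctured tori over the thin wedge between their images, which is the high side, and disks on the low side.
\end{definition}

\begin{definition}
An \emph{island} is a closed disk in $S^2$ over which the singular set is one circle of folds and cusps, mapped homeomorphically onto the boundary with its high side inward.
\end{definition}

In the next statement each node or cusp involved is the only singular point in its fiber.

\begin{proposition}[\cite{Lev,L,B1}; see also \cite{BH,BS}]\label{P:Moves}
The following modifications can always be made. They keep the fibers connected and preserve the marked sections.
\begin{enumerate}
\item \emph{Wrinkle.} A node of either sign is replaced by an island with three cusps. The move is supported arbitrarily near the node.
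\item \emph{Unsink.} A cusp is replaced by a smooth fold arc and a node, of whichever sign we like, on its high side. Their vanishing cycles meet once. The move is supported arbitrarily near the cusp.
\item \emph{Merge.} Let $\gamma$ be an embedded arc joining the images of two cusps from their low sides, with regular values in its interior. The cusps are replaced by two fold arcs parallel to $\gamma$, with the high side between them. The move is supported near a lift of $\gamma$ joining the cusps, which we may choose. If it splits off a circle without cusps, that circle can be made untwisted.
\item \emph{Flip and slip.} If a basin has exactly one round singularity, this is replaced by an island with four cusps, by a modification over the basin.
\end{enumerate}
\end{proposition}

\begin{proof}
The moves are constructed in the papers cited. We recall enough to verify the extra assertions. Every new regular fiber is obtained from a connected one by adding handles, so fibers stay connected. The first two moves are local and miss the sections.

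Near a cusp, $f$ is a one-parameter family of functions on a box $D^2\times[-1,1]$ in which a cancelling pair of critical points dies. Join the boxes at the two cusps by a fibered tube around the lift of $\gamma$. Since the fibers are connected, the lift can avoid the marked sections. The merge keeps the pair alive inside this tube. We may precompose the chart at one cusp with $(y,z)\mapsto(-y,-z)$, which preserves $f$ and amounts to half a turn of the tube. This reverses the matching of the axes along each new fold arc, so it switches the twisting of a circle that is split off.

For the last move, two flips, each supported in a small ball, put two swallowtails on the circle. Each is a triangle on the high side whose vertices are two cusps and a double point. We call the side joining the cusps its \emph{top}. What remains of the bottom is a bigon. Over it, $f$ is a one-parameter family of Morse functions with an index $2$ point below an index $1$ point. In a generic family the ascending arc of the first misses the descending arc of the second, and the slip exchanges their heights by a change near the ascending arcs. These arcs miss the marked sections if the gradient-like field is chosen tangent to the sections. The slip takes place over a small neighborhood of the bigon. It does not affect the two tops, which become opposite sides of the island.
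\end{proof}

\begin{lemma}\label{L:Parity}
If a BALF on $X$ has $u$ untwisted round singularities and $q$ negative nodes, then $u+q\equiv1+b_1+b_2^+\pmod2$.
\end{lemma}

\begin{proof}
For $q=0$ this is proved in~\cite{BS}. Wrinkling a negative node and unsinking the three cusps positively is a fixed local operation, which adds some number $e\in\{0,1\}$ of untwisted circles. Hence $u+eq\equiv1+b_1+b_2^+$ for every BALF. The BALF on $\CP^2$ in \cite[Section~3]{GK} has $u=q=1$, so $e=1$.
\end{proof}

Our starting point is what the construction in \cite[Section~6]{GK} produces.

\begin{theorem}[Gay--Kirby]\label{T:GK}
Given $X$, $F$ and $S_1,\dots,S_n$, there is a BALF with connected fibers, with $F$ over the north pole, with the $S_i$ as sections and with all nodes over the equator. Each round singularity is untwisted and maps diffeomorphically onto a latitude, with its high side towards the equator. The northern ones can be put over at most two latitudes.
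\end{theorem}

A small perturbation makes any of the latitudes, or the values of the nodes, distinct. We always mark the sections $S_i$.

\begin{remark}\label{R:Correction}
The last sentence of Theorem~\ref{T:GK} is used only for Theorem~\ref{T:Fixed}. The addendum in~\cite{GK} states it with one latitude. When $n=0$, however, the concave piece begins with a round $1$-handle over which the section $2$-handle $H$ runs \cite[Lemma~3.1]{GK}. The later concave round $1$-handles \cite[Lemmas~4.5 and~6.1]{GK} are attached along meridians of the binding. These are parallel to the attaching circle of $H$, so they too run over the first round handle. They do lie in a product region, in which the later handles form $S^1$ times a system of $3$-dimensional $1$-handles. The later handles can therefore be slid off one another, and this gives two latitudes.
\end{remark}

\section{Moving critical values}\label{S:Slide}

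\begin{definition}
A \emph{block} over a compact subsurface $D\subset S^2$ is a compact codimension $0$ submanifold $Q\subset f^{-1}(D)$ whose frontier $V$ in $f^{-1}(D)$ misses the marked sections and is mapped to $D$ as a fiber bundle with closed $1$-dimensional fibers. The closure of its complement in $f^{-1}(D)$ is again a block.
\end{definition}

\begin{lemma}[Sliding a block]\label{L:Slide}
Let $Q$ be a block over $D$, and let $\psi_s$, $s\in[0,1]$, be an isotopy of $D$ which starts at the identity and is fixed near $\partial D$. Then $f$ can be modified inside $Q$, without changing its singular set, so as to equal $\psi_1\circ f$ on $Q$ minus a collar of $V$.
\end{lemma}

\begin{proof}
The fibers are transverse to $V$. Hence $V=V\times0$ has a collar $V\times[0,1]\subset Q$, missing the marked sections, on which $f(v,s)=f(v)$. Take $\psi_s$ stationary near $s=0$ and $s=1$. Use the map $(v,s)\mapsto\psi_s(f(v))$ on the collar and $\psi_1\circ f$ on the rest of $Q$. It is a submersion on each $V\times s$, so there are no new singularities.
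\end{proof}

For a single node, part (1) of the next lemma is the push move of~\cite{B2}.

\begin{lemma}[Pushing]\label{L:Push}
Let $x$ be a fold or cusp point which is the only singular point in its fiber. Let $E$ be a closed disk, missing $f(x)$ and bounded by regular values, over which $f$ has a section. Let $\gamma$ be an embedded arc from $\partial E$ to $f(x)$, arriving on the low side, whose interior consists of regular values outside $E$. Then the following can be done over a thin disk neighborhood $D$ of $E\cup\gamma$.
\begin{enumerate}
\item If $x$ is a fold, the critical values in $E$ can be carried by a diffeomorphism into a small disk on the high side of $f(x)$, while the fold stays where it is.
\item If $x$ is a cusp and the singularities over $E$ are nodes in a single fiber, then $x$ can be unsunk so that the new node and these nodes all lie in one fiber on the high side.
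\end{enumerate}
In both cases irreducible nodal fibers stay irreducible.
\end{lemma}

\begin{proof}
Take a small ball around $x$ in the local model and a much smaller disk $D_0$ around $f(x)$. The part $Q_0$ of the ball over $D_0$ is a block. On the low side its fibers are two disks if $x$ is a fold, and one disk if $x$ is a cusp.

Extend $Q_0$ to a block $Q$ over $D$ as follows. Choose a section over $E$, taking a marked one if there is one. Along $\gamma$, isotope the disk or disks through the connected fiber, avoiding the marked sections, until they are small and lie beside the chosen section. Over $E$ let them run parallel to it. The complementary block $P$ contains exactly the singularities over $E$.

For (1), apply Lemma~\ref{L:Slide} to $P$, with an isotopy taking $E$ into the high side of $D_0$. Each singular fiber that is moved has two disks replaced by an annulus.

For (2), first unsink $x$ in the interior of $Q_0$. Then slide $P$ so that its critical value lands on the value of the new node. The resulting fiber is the old nodal fiber with a disk replaced by a once-punctured torus in which one curve is pinched. That curve meets the vanishing cycle of the fold once, so it does not separate the punctured torus. Neither replacement disconnects the smooth part of a fiber.
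\end{proof}

A section always exists over a small disk around the value of a nodal fiber, so such fibers can always be pushed. We also need sections over larger disks.

\begin{lemma}\label{L:Section}
There is a section over every basin. The same holds if several round singularities are allowed to share an image circle.
\end{lemma}

\begin{proof}
Begin with a constant section over a slightly shrunken bottom. The preimage of an annulus around the first circle is built by attaching round $1$-handles, possibly twisted, along curves in the $3$-manifold over its inner boundary. After a small perturbation the boundary of the section misses these curves, and the section then extends across the annulus. Continue outward.
\end{proof}

\begin{lemma}[Everting a basin]\label{L:Evert}
If a basin has $m\ge1$ round singularities, they can be replaced by one island with $2m+2$ cusps, by a modification over the basin.
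\end{lemma}

\begin{proof}
If no section is marked, mark one over the basin, using Lemma~\ref{L:Section}. Let $C_1,\dots,C_m$ be the round singularities, innermost first. Flip and slip $C_1$.

Suppose that $C_1,\dots,C_j$ have become an island with $2j+2$ cusps. There is a marked section over it, so Lemma~\ref{L:Push}(1) pushes it across $C_{j+1}$. The image of $C_{j+1}$ now bounds a disk of regular values, and we flip and slip $C_{j+1}$. Merging a cusp of one island with a cusp of the other gives a single island with $2j+4$ cusps.
\end{proof}

\section{Directed fibrations}\label{S:Directed}

\begin{proposition}\label{P:Directed}
There is a BALF on $X$ whose round singularities are untwisted and lie over one basin, with $F$ a fiber over the bottom and with the $S_i$ as sections. Keeping these properties, we can trade any node for three nodes of the opposite sign.
\end{proposition}

\begin{proof}
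Take the fibration of Theorem~\ref{T:GK}, with distinct latitudes and with nodes in distinct fibers. The two polar caps are basins. If the southern one has round singularities, evert it and unsink all the cusps. By Lemma~\ref{L:Parity}, one of the two choices of sign at the last cusp makes the resulting circle untwisted. Push every node on its low side across it. That side is now a disk containing only the northern circles, so a slight thickening of it is the required basin.

To trade a node, wrinkle it, unsink the three cusps with the opposite sign, and push all other nodes across the new circle. This circle becomes the outermost one of the basin. The number $q$ changes by $+3$ or $-1$, so the new circle is untwisted by Lemma~\ref{L:Parity}.
\end{proof}

For example, the BALF on $\CP^2$ in \cite[Section~3]{GK} has one round singularity, with spheres on the low side, tori on the high side and one negative node. One trade gives a BLF of type $(1,3)$, which is optimal by Theorem~\ref{T:Sharp}.

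In general a trade seems to make matters worse, since one node becomes three. But by Lemma~\ref{L:Push}(2) the three new nodes can be sent to the same three fibers every time.

\section{The general construction}\label{S:General}

\begin{definition}
An \emph{$(r,k)$-configuration} is a BALF together with $r$ disjoint basins $B_1,\dots,B_r$ containing the images of all round singularities, and $k$ chosen fibers outside the basins. These \emph{collecting fibers} are irreducible and contain only positive nodes, possibly none. Every other node is alone in its fiber and is called a \emph{stray}.
\end{definition}

A configuration without strays is a BLF of type $(r,k)$ with irreducible Lefschetz fibers. In the following lemma each collecting fiber takes up one cusp, and each basin after the first takes up two.

\begin{lemma}[Absorbing an island]\label{L:Absorb}
Let $r\ge1$. Suppose that $f$ is an $(r,k)$-configuration except for one island with exactly $2(r-1)+k$ cusps, disjoint from the basins and from the values of the collecting fibers. Then $f$ can be modified outside the basins into an $(r,k)$-configuration with the same strays. Each basin is enlarged to include one new round singularity, and those in $B_2,\dots,B_r$ can be taken untwisted.
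\end{lemma}

\begin{proof}
Let $C$ be the cusped circle and $U$ the open disk on the low side of its image. This disk contains the basins and the values of all nodes and collecting fibers.

\emph{Step 1.} For $j=2,\dots,r$ in turn, choose two adjacent cusps of $C$ and let $\tau$ be the image of the fold arc between them. Join $\tau$ to $B_j$ by an arc $\delta$ in $U$ missing the other basins and the special values just listed. The frontier in $U$ of a thin neighborhood of $\tau\cup\delta\cup B_j$ gives an arc joining the two cusps. Merge along it.

This splits off a circle without cusps, which we take untwisted. Its image encloses $B_j$ and no other critical values, and has its low side inward. Enlarge $B_j$ to include it. The remaining circle, still called $C$, has two fewer cusps, and its low side $U$ is again a disk.

\emph{Step 2.} Now $C$ has $k$ cusps, and $B_1$ is the only basin in $U$. For $i=1,\dots,k$ in turn, join the value of the $i$th collecting fiber to the $i$th cusp by an arc in $U\setminus B_1$ missing the other special values. Apply Lemma~\ref{L:Push}(2), unsinking positively. The collecting fiber gains a positive node, stays irreducible and leaves $U$. Finally push each stray across $C$.

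The circle $C$ is now a round singularity, and $U\setminus B_1$ consists of regular values. A slight thickening of $U$ is the new first basin.
\end{proof}

We record one formula. Suppose that a BALF has $\nu$ nodes and $m$ round singularities, the latter lying over disjoint basins, and that the regular fibers outside the basins have genus $g$. Round handles have Euler characteristic zero, so the preimage of a basin has the Euler characteristic of its bottom fiber. Hence
\begin{equation}\label{E:Euler}
\chi(X)=4-4g+2m+\nu .
\end{equation}
In particular, $\chi(X)$ must be even when $k=0$.

\section{Proof of the main results}\label{S:Proofs}

All our moves preserve the marked sections, and collecting fibers are irreducible. So the first paragraph of the addendum comes with the constructions below.

\begin{proof}[Proof of Theorem~\ref{T:Main} and the rest of the addendum]
A BLF of type $(r,k)$ also has every larger type. It is therefore enough to treat $(1,3)$, $(2,1)$ and, when $\chi(X)$ is even, $(3,0)$.

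In each case we start from Proposition~\ref{P:Directed}, call its basin $B_1$, and make some trades. We then take small disks of regular values as the other basins and regular fibers as the collecting fibers, so that every node is a stray. Nothing is ever modified over $B_1$, so $F$ remains a fiber.

\emph{Type $(1,3)$.} Trade every positive node for negative ones. Wrinkle a stray. The island has three cusps, and Lemma~\ref{L:Absorb} absorbs it, leaving one stray fewer. Since $q$ drops by one, the new round singularity is untwisted by Lemma~\ref{L:Parity}. Repeat until no strays remain.

\emph{Type $(2,1)$.} Trade every negative node for positive ones. Again $2(r-1)+k=3$, so the strays can be wrinkled and absorbed one at a time. Each step creates two round singularities, of which we choose one to be untwisted. Since $q=0$ throughout, the other is untwisted too.

\emph{Type $(3,0)$.} Let $p$ be the number of positive nodes in the directed fibration. All of its $m$ round singularities are untwisted, and $1-b_1+b_2^+=(\chi+\sigma)/2$. Thus Lemma~\ref{L:Parity} says that $2m+2q\equiv\chi+\sigma\pmod4$, and \eqref{E:Euler} gives
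\begin{equation}\label{E:Sign}
q-p\equiv\sigma(X)\pmod4 .
\end{equation}
Trading a positive node lowers $p-q$ by $4$, and trading a negative node raises it by $4$. So we may assume that $0\le p-q\le3$. Since $\sigma\equiv\chi$ is even, $p-q$ is $0$ or $2$ according as $\sigma\equiv0$ or $2\pmod4$.

Group the nodes in pairs of opposite sign, with one extra positive pair if $p-q=2$. For each pair in turn, wrinkle both nodes and merge the two islands into one with four cusps. Absorb it by Lemma~\ref{L:Absorb}. This creates three round singularities, two of which we choose untwisted. By Lemma~\ref{L:Parity} the third is untwisted exactly when the two nodes had opposite signs. At the end there are no nodes, and there is a twisted circle, just one, only if $\sigma\equiv2\pmod4$.

The derivation of \eqref{E:Sign} applies to any number of basins. So a fibration of type $(r,0)$ with only untwisted circles has $\sigma\equiv0\pmod4$.
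\end{proof}

\begin{remark}
If $\chi(X)$ is odd, the same pairing leaves one positive node. Thus $F$ is always a fiber of a BLF with three basins and at most one Lefschetz point.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:Five}]
Start from Proposition~\ref{P:Directed}. If there are no singularities we are done. Otherwise we may assume, after a trade, that there is a round singularity. Evert the basin, unsink the cusps, and push all nodes to the high side of the resulting circle. Choosing five regular fibers there gives a $(1,5)$-configuration with exactly one round singularity.

Suppose that such a configuration has a stray. Flip and slip the round singularity, obtaining an island with four cusps. Wrinkle the stray, obtaining an island with three. Merge them into one island with five cusps. There are no other folds, so we take a small disk of regular values outside the island as $B_1$. Lemma~\ref{L:Absorb} now gives a $(1,5)$-configuration with exactly one round singularity and one stray fewer. Induction removes all strays.

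Crossing a fold from the low side to the high side changes the fiber, up to isotopy in $X$, by adding a tube along the axis. At each stage above, the new low fiber is a regular fiber from outside the previous basin. Hence the final low fiber is $F$ with tubes added.

For a prescribed homotopy class, start instead from a simplified BLF in that class, which exists by~\cite{W,BS}. All our modifications preserve the class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Fixed}]
Start from Theorem~\ref{T:GK}, with the northern round singularities over latitudes $\ell_1$ and $\ell_2$, numbered from the pole, and the southern ones over distinct latitudes. Let $B$ be a northern cap containing $\ell_1\cup\ell_2$, and let $B'$ be the southern basin, with $m$ round singularities. We will treat $B'$ as in the previous proof, after preparing a side of the island which can be wrapped around $B$ in a controlled way. Consider the following three steps.

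\emph{Step 1.} Take a section over $B$ disjoint from the marked ones: a parallel copy of one of them, or else the section of Lemma~\ref{L:Section}. Extend it over a thin annulus $A=S^1\times[0,1]$ attached to $\partial B$, and let $Q=D^2\times(B\cup A)$ be a thin fibered neighborhood of it. Over $A$, replace the height function on $D^2\times[0,1]$ by one with a cancelling pair of critical points of indices $1$ and $2$, the same at every point of $S^1$.

This creates round singularities $a$ and $b$ in the block $Q$. Their high sides face each other, and $a$ is the one nearer to $B$. Let $R$ be the union of $B$, the part of $A$ extending just beyond $f(a)$, and a thin tongue reaching across a short arc of $f(b)$. Moves are made away from $R$ unless we say otherwise.

\emph{Step 2.} Push all nodal fibers across $b$. The disk beyond $f(b)$, slightly thickened, is now a basin with $m+1$ round singularities. Evert it. The last flip and slip in the proof of Lemma~\ref{L:Evert} is performed on $b$. Make one of its flips inside $Q$, over the tongue, and let $\tau$ be the top of that flip. Use a cusp of the other flip for the final merge, if there is one.

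We obtain an island with $2m+4$ cusps which has $\tau$ as a side. The slip meets $R$ only near the bigon, and $Q$ is still a block over the rest of $R$.

\emph{Step 3.} Merge the cusps at the ends of $\tau$ along an arc in $R$ which encircles $f(a)$. Over this arc the fibers of $Q$ are once-punctured tori, so the lift can be chosen in $Q$. The merge splits off a round singularity $a'\subset Q$ whose image encloses $f(a)$, with its low side inward.

Enlarge $B$ to a disk extending just beyond $f(a')$. Over this disk $Q$ is a block whose only singularities are $a$ and $a'$. By Lemma~\ref{L:Slide}, with an isotopy fixed near the pole, move $f(a)$ to $\ell_1$ and $f(a')$ to $\ell_2$. The fiber $F$ is unchanged.

After these steps the critical values in $B$ again lie in $\ell_1\cup\ell_2$. The only other singular circle is a circle $C$ with $2m+2$ cusps. Its high side faces $B$, and its low side is a disk containing the values of all nodes.

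Carry out the steps once, unsink the cusps of $C$, and push all nodes across it. The low side of $C$ becomes a new southern basin, with $m=1$. Choose five regular fibers between the two caps as collecting fibers.

As long as there is a stray, carry out the steps again, treating the collecting fibers as nodal fibers in Step~2. Now $C$ has four cusps. Wrinkle a stray and merge its island with $C$, which then has five cusps. Step~2 of the proof of Lemma~\ref{L:Absorb} sends these to the five collecting fibers, and restores a southern basin with $m=1$. There is one stray fewer. When none remain, a diffeomorphism of $S^2$ puts the critical values in the stated positions.
\end{proof}

\section{Lower bounds}\label{S:Lower}

\begin{proof}[Proof of Theorem~\ref{T:Sharp}(1)]
We show that $\sigma(X)\le0$ for types $(2,0)$ and $(1,2)$. In both cases we may take the round images to be latitudes and the poles to be regular values. Let $M$ be the preimage of a meridian missing the Lefschetz values. Cut $S^2$ into a thin lune around this meridian and its complement. Longitude pulls back to a function whose only critical points are the nodes. So the first lune has preimage $M\times I$, and the second has preimage
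\[ Z=(M\times I)\cup(\text{one $2$-handle for each node}). \]
The handles are attached along the vanishing cycles, with framing one less than the fiber framing \cite[Remark~2.2]{GK}. By Novikov additivity $\sigma(X)=\sigma(Z)$. For type $(2,0)$ this is zero.

For type $(1,2)$, the part of $M$ outside the basin is a collar $\Sigma\times[0,3]$ of the boundary component $\Sigma\times3$. Let $\{A_i\}$ and $\{B_j\}$ be the vanishing cycles of the two Lefschetz fibers. Each family consists of disjoint curves in $\Sigma$, and we may take the attaching circles to be $A_i\times1$ and $B_j\times2$. Orient them and put $J_{ij}=A_i\cdot B_j$.

The image of $H_2(M)$ lies in the radical of the intersection form of $Z$. Modulo this image, a class in $H_2(Z;\R)$ is a pair of vectors $(x,y)$ for which
\[ c=\sum x_i\,(A_i\times1)+\sum y_j\,(B_j\times2) \]
bounds in $M$. Its square is the linking number of $c$ with its framed push-off. The cycle $c$ bounds the vertical annuli down to $\Sigma\times0$, together with a chain outside the collar. Its upward push-off meets this surface only where the curves $A_i$ cross the annuli $B_j\times[0,2]$. Including the framings, the square is
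\[ -|x|^2-|y|^2\pm x^{T}Jy . \]

Suppose that $\sigma(X)>0$. Then $|x^TJy|>|x|^2+|y|^2\ge2|x||y|$ for some $x,y$, so $J$ has a singular value $s>2$. Choose new unit vectors $x,y$ with $Jy=sx$ and $J^Tx=sy$. Put $v=\sum x_iA_i$ and $w=\sum y_jB_j$ in $H_1(\Sigma;\R)$. These are independent, since $v\cdot w=s$. The monodromies $T_A$ and $T_B$ of the two fibers satisfy
\[ T_Av=v,\qquad T_Aw=w+\epsilon sv,\qquad T_Bv=v-\epsilon sw,\qquad T_Bw=w, \]
where $\epsilon=\pm1$ depends on conventions. On the span of $v$ and $w$, the product $T_AT_B$ has trace $2-s^2<-2$. It therefore has an eigenvalue less than $-1$.

Up to conjugation and inversion, $T_AT_B$ is the monodromy around the basin. The monodromy on the high side of a round singularity preserves its nonseparating vanishing cycle $\alpha$ up to sign. On $\alpha^\perp/\langle\alpha\rangle$ it induces the monodromy of the low side. The monodromy in the bottom is trivial, so by induction all eigenvalues of $T_AT_B$ are $\pm1$. This is a contradiction.
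\end{proof}

The next proof adapts the count of fiber components used by Beauville~\cite{Be} for semistable holomorphic fibrations over $\CP^1$. In that setting five is also the minimal number of singular fibers for nontrivial families of genus at least two, by Tan~\cite{T}.

\begin{proof}[Proof of Theorem~\ref{T:Sharp}(2)]
Consider a Lefschetz fiber with components $C_1,\dots,C_c$. Each has zero intersection number with their sum, so
\[ \Big(\sum x_iC_i\Big)^2=-\sum_{i<j}(C_i\cdot C_j)(x_i-x_j)^2 . \]
The nodes are positive and the fiber is connected, so any $c-1$ components span a negative definite subspace of dimension $c-1$. Different fibers give orthogonal subspaces. Hence the sum of the numbers $c-1$ over all Lefschetz fibers is at most $b_2^-$.

The dual graph of the fiber has first Betti number at most $g$, so the fiber has at most $g+c-1$ nodes. With at most four Lefschetz fibers we get $\nu\le4g+b_2^-$. Now \eqref{E:Euler} gives
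\[ 2-2b_1+b_2^++b_2^-\le4+2m+b_2^- , \]
which is the stated inequality.
\end{proof}

\begin{proposition}\label{P:Depth}
Let a sphere $F$ be the fiber over the north pole of a BALF whose nodes lie over the equator. Suppose that each round singularity maps diffeomorphically onto a latitude, with its high side towards the equator, and that the northern ones all lie over the same latitude. Then the square of a meridian of $F$ is central in $\pi_1(X\setminus F)$. In particular, there is no such fibration for the spun figure-eight knot in $S^4$.
\end{proposition}

\begin{proof}
Build the exterior of $F$ from its boundary $S^2\times S^1$, whose fundamental group is generated by the meridian $t$. The northern round $1$-handles come first, and by hypothesis they are attached along disjoint curves in $S^2\times S^1$.

The core of an untwisted one is an annulus attached along two curves homotopic to $t$. It adds a generator $x$ with $xtx^{-1}=t$. The core of a twisted one is a M\"obius band attached along a curve homotopic to $t^2$. It adds a generator $y$ with $y^2=t^2$. The nodes, the southern round singularities and the preimage of the south polar disk contribute only handles of index at least $2$. So $t^2$ commutes with a generating set.

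The group of the spun figure-eight knot is that of the figure-eight knot. Its center is trivial, and $t$ has infinite order.
\end{proof}

\section{Questions}\label{S:Questions}

\begin{question}
In Theorem~\ref{T:Fixed}, only the number of northern latitudes is shown to be optimal. Can the southern latitude, or some of the five points, be removed?
\end{question}

\begin{question}
The proof of Theorem~\ref{T:Sharp} uses positivity of the nodes. How far can the numbers three and five be lowered if a fiber may contain nodes of both signs?
\end{question}

\begin{question}
Which $4$-manifolds have a BLF of type $(1,2)$, and which have a simplified BLF with four Lefschetz fibers? Does the answer depend on the smooth structure?
\end{question}

\end{document}
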